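\documentclass[letterpaper,11pt]{scrartcl}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fgc}{\textsc{FairGreedyCapture}}
\newcommand{\ls}{\textsc{LayeredSelection}}

\title{Tight Core Guarantees for Sortition\\ via Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sortition procedure is \emph{fair} if it seats each of $n$ individuals on a panel of size $k$ with probability $k/n$. We ask how well a fair procedure can approximate the \emph{$q$-core}, a notion of proportional representation in a metric space, in every panel it may draw. Ebadian and Micha placed the best factor between $2$ and $6$, and Kellerhals and Peters lowered the upper bound to about $3.56$ when $q$ is given. We show that the answer is $3$. A fair distribution over panels in the $3$-approximate $q$-core exists for every $n$ when $q=1$, and for every $q$ when $n\ge k^2$. No smaller factor is possible for any $q<k$, even on trees. The upper bound comes from a fixed-point argument and does not give a polynomial-time algorithm. We also show that the efficient algorithm of Ebadian and Micha achieves the factor $4$ for all $q$ simultaneously, and that uniform selection achieves the optimal factor $2$ for the \emph{ex ante} core.
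\end{abstract}

\section{Introduction}

A citizens' assembly deliberates on behalf of a population, and its members are chosen by lot. How that lottery should be run has become an algorithmic question with direct practical use \citep{FGGHP21}. Two demands are usually made of it:
\begin{enumerate}
\item \emph{Fairness}: nobody has a better chance of a seat than anybody else.
\item \emph{Proportional Representation}: a group that makes up a given share of the population can find a matching share of the seats filled by people like its members.
\end{enumerate}
The first demand concerns the lottery, while the second is most convincing when it holds for the panel that is actually drawn. The two can conflict, since fairness sometimes forces the lottery to pass over the people who would represent a group best.

\citet{EM24} made this conflict quantitative. They place the population in a metric space and let the cost of an individual be her distance to the $q$-th closest panel member. A panel is in the $\alpha$-$q$-core if no group can use its proportional share of the seats to cut the cost of each of its members by a factor greater than $\alpha$. Their main theorem is that an efficient fair algorithm, $\fgc$, only draws panels that are in the $6$-$q$-core for all $q$. They also show that no fair algorithm beats the factor $2$. \citet{KP24} proved the bound $(3+\sqrt{17})/2\approx3.56$ for a variant that receives $q$ as input.

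Recently, \citet{CDO26b} proved that, for $q=1$, a panel in the $2$-approximate core always exists if fairness is not required. They left open whether a fair lottery can do as well. This leads to three questions:
\begin{enumerate}
\item \emph{What is the best factor that a fair lottery can guarantee for every panel it draws?}
\item \emph{What can be guaranteed efficiently, and without knowing $q$?}
\item \emph{What is the best factor if representation is only required in expectation?}
\end{enumerate}

\subsection{Our approach}

\paragraph{Panels That Certify Each Other.}
Earlier fair algorithms with ex post guarantees divide the population into groups and draw representatives from each group. We work with the lottery as a whole. Let $q=1$, fix a panel, and let $D$ be a set of individuals who would all gain a factor greater than $3$ by moving to one common representative. Under a fair lottery, the expected number of seats held by $D$ is $|D|\cdot k/n$. So if no panel in the support seats two members of $D$, then $|D|\le n/k$. We therefore want a lottery that never seats two people who are closer to each other than each of them may end up being to the panel.

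\paragraph{Fixed Points.}
This requirement is circular, because the pairs to be kept apart depend on the lottery. We let each lottery put penalties on such pairs, and take a lottery that minimizes its own expected penalty among all fair lotteries. The main step is to show that this penalty is zero. Linear programming duality assigns a price to every individual, and the proof inserts the individual with the highest price into the panel that serves her worst.

\paragraph{Layers.}
For general $q$, we apply the argument to $q$ smaller sets, called layers, and take their union. Each layer supplies one of the $q$ nearby representatives. The layers must be disjoint, and this is the only place where the assumption $n\ge k^2$ is used.

\subsection{Our Contribution}

In Section~\ref{sec:expost}, we answer the first question. For every $q<k$, no fair algorithm achieves a factor below $3$ (Theorem~\ref{thm:lower}). The factor $3$ is achievable whenever $q=1$ or $n\ge k^2$ (Theorem~\ref{thm:main}). In particular, the factor $2$ of \citet{CDO26b} cannot be combined with fairness. For a panel of one hundred, the condition $n\ge k^2$ asks for a population of ten thousand. In smaller populations, we obtain the factor $3$ if a deviating group needs one more member per seat (Theorem~\ref{thm:small}). The remaining case $q=k\ge2$ has optimal factor $2$ (Appendix~\ref{app:k}).

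For the second question, we show that $\fgc$ itself is in the ex post $4$-$q$-core for all $q$ at once and all $n$ (Theorem~\ref{thm:fgc}). We do not determine the optimal factor for a single lottery that serves all $q$. Our results place it between $3$ and $4$.

In Section~\ref{sec:exante}, we answer the third question. Uniform selection is in the ex ante $2$-$q$-core for all $q$ (Theorem~\ref{thm:exante}), which matches the lower bound of \citet{EM24}. Table~\ref{tab:results} summarizes these results.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Previously} & \multicolumn{2}{c}{This paper}\\
Guarantee of a fair algorithm & lower & upper & lower & upper\\
\midrule
Ex post, $q=1<k$ & $2$ & $3.56$ & $\mathbf 3$ & $\mathbf 3$\\
Ex post, given $q<k$, $n\ge k^2$ & $2$ & $3.56$ & $\mathbf 3$ & $\mathbf 3$\\
Ex post, all $q$ simultaneously & $2$ & $6$ & $\mathbf 3$ & $\mathbf 4$\\
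Ex ante, $q<k$ & $2$ & $4$ & $2$ & $\mathbf 2$\\
\bottomrule
\end{tabular}
\caption{Approximation factors for the $q$-core. The bound $(3+\sqrt{17})/2\approx 3.56$ is due to \citet{EM24} for $q=1$ and to \citet{KP24} for general $q$. All other previous bounds are due to \citet{EM24}.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The $q$-cost comes from \citet{CSV22}, and \citet{EKMPS22} brought it to sortition with social cost as the objective. \citet{KM26} extend the model of \citet{EM24} to sequences of panels.

The metric core was introduced for clustering by \citet{CFLM19}, who gave a $(1+\sqrt2)$-approximation for $q=1$, and was studied further by \citet{MS20}. \citet{CDO26b} obtain the optimal factor $2$ when every individual can serve as a center, by rounding a fractional solution given by Scarf's theorem. Like ours, their proof is topological, but it does not control selection probabilities. When individuals need not be centers, the best factor is at least $2.1508$ \citep{CDO26a}.

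The closest work on general $q$ is that of \citet{KP24}. Besides the bound of $3.56$, they show that a metric form of proportional justified representation implies the $5$-$q$-core for all $q$, with no fairness requirement. Our Lemma~\ref{lem:center} is their marking argument, which also appears in \citet{KP25}. The counting of balls in our analysis of $\fgc$ follows \citet{EM24}.

The ex ante core is due to \citet{CJMW20}. Their stable lotteries control the expected size of a deviating group, whereas our fixed point controls its size in every outcome. The exchange step in our proof resembles the one used by \citet{ABCEFW17} to analyze Proportional Approval Voting.

\section{Preliminaries}

We use the model of \citet{EM24}. The population is $[n]=\{1,\dots,n\}$, and $d$ is a symmetric distance on it that satisfies the triangle inequality. Distinct individuals may be at distance zero. We write $B(i,r)=\{i'\in[n]:d(i,i')\le r\}$. A \emph{panel} is a subset of $[n]$, and a \emph{selection algorithm} maps $d$ to a distribution over panels of size $k$. We assume $1\le k<n$, since the case $k=n$ is trivial.

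For $q\in[k]$ and $|P|\ge q$, the \emph{$q$-cost} $c_q(i,P)$ is the distance from $i$ to her $q$-th closest member of $P$. By the triangle inequality,
\begin{equation}\label{eq:lip}
c_q(i',P)\le d(i,i')+c_q(i,P)\qquad\text{for all } i,i'\in[n].
\end{equation}

\paragraph{Fairness.}
A distribution over panels of size $k$ is \emph{fair} if $\Pr[i\in P]=k/n$ for all $i\in[n]$. A selection algorithm is fair if all the distributions it outputs are fair.

\paragraph{Core.}
For $\alpha\ge1$, let
\[
V_q(P,P',\alpha)=\bigl|\{i\in[n]: c_q(i,P)>\alpha\cdot c_q(i,P')\}\bigr|.
\]
A panel $P$ is in the \emph{$\alpha$-$q$-core} if $V_q(P,P',\alpha)<|P'|\cdot n/k$ for every panel $P'$. Here and below, $P'$ ranges over panels with at least $q$ members.

\paragraph{Ex Post and Ex Ante $q$-Core.}
A selection algorithm is in the \emph{ex post $\alpha$-$q$-core} if every panel that it draws with positive probability is in the $\alpha$-$q$-core. It is in the \emph{ex ante $\alpha$-$q$-core} if $\E_P[V_q(P,P',\alpha)]<|P'|\cdot n/k$ for every $P'$.

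\paragraph{Deviations to a Single Center.}
For $z\in[n]$, define
\[
D_q(P,z,\alpha)=\{i\in[n]: c_q(i,P)>\alpha\cdot d(i,z)\}.
\]
All our upper bounds are proved by showing that these sets are small.

\begin{lemma}[\citealp{KP24}]\label{lem:center}
For all $P$ and $P'$, we have $V_q(P,P',\alpha)\le\frac1q\sum_{z\in P'}|D_q(P,z,\alpha)|$. In particular, $P$ is in the $\alpha$-$q$-core if $|D_q(P,z,\alpha)|<q\cdot n/k$ for all $z\in[n]$.
\end{lemma}
\begin{proof}
Suppose that $c_q(i,P)>\alpha\cdot c_q(i,P')$. At least $q$ members $z$ of $P'$ satisfy $d(i,z)\le c_q(i,P')$, and $i\in D_q(P,z,\alpha)$ for each of them. So $i$ contributes at least $q$ to the sum.
\end{proof}

\section{Fairness and Ex Post Core}\label{sec:expost}

We begin with the lower bound. \citet{EM24} obtain the factor $2$ from a star whose center is sometimes underrepresented. We put a large group at the center and give the star so many arms that one arm must then be underrepresented too. The center and that arm can both gain by meeting at a point between them.

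\begin{theorem}\label{thm:lower}
For every $k\ge2$ and $q\in[k-1]$, there are instances on a tree, with $n$ arbitrarily large, in which every fair distribution draws with positive probability a panel that is not in the $\alpha$-$q$-core for any $\alpha<3$.
\end{theorem}
\begin{proof}
Let $m=2(k-q)+1$, and let $s>mq^2$ be an integer. Take a star with $m$ arms of length $1$. Place $(2q-1)s$ individuals at the center. On each arm, place $q$ \emph{inner} individuals at distance $1/3$ from the center and $s-q$ individuals at the tip. Then $n=(2q-1+m)s=2ks$, so a fair distribution selects each individual with probability $1/(2s)$.

The expected number of representatives at the center is $q-1/2$. By Markov's inequality, there are at least $q$ of them with probability at most $1-1/(2q)$. Some inner individual is selected with probability at most $mq/(2s)<1/(2q)$. Hence the support contains a panel $P$ with no inner individual and with $q-t$ members at the center, for some $t\ge1$.

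The other $k-q+t$ members of $P$ are at the tips. Since $mt=2(k-q)t+t>k-q+t$, some tip holds at most $t-1$ of them. Let $P'$ consist of the $q$ inner individuals of that arm. We compare costs.
\begin{itemize}
\item An individual at the center has $q$-cost $1$ under $P$ and $1/3$ under $P'$.
\item An individual at the chosen tip has at most $(q-t)+(t-1)=q-1$ members of $P$ at distance less than $2$. Her $q$-cost is $2$ under $P$ and $2/3$ under $P'$.
\item An inner individual of the chosen arm has positive $q$-cost under $P$ and $q$-cost $0$ under $P'$.
\end{itemize}
These groups contain $2qs=|P'|\cdot n/k$ individuals in total, so $V_q(P,P',\alpha)\ge|P'|\cdot n/k$ for every $\alpha<3$.
\end{proof}

We now match this bound with $\ls_{k,q}$, given in Algorithm~\ref{alg:layered}. Its analysis uses three lemmas. The first explains the number $3$: at this factor, individuals who share a better center are closer to one another than to their $q$-th representatives. It is the only step that uses the triangle inequality.

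\begin{algorithm}[t]
\caption{$\ls_{k,q}$}\label{alg:layered}
\KwIn{$[n]$ and $d$, where $q=1$ or $n\ge k^2$}
\KwOut{a distribution over panels of size $k$}
Write $k=k_1+\dots+k_q$ with each $k_j\in\{\lfloor k/q\rfloor,\lceil k/q\rceil\}$\;
Take distributions $\lambda_1,\dots,\lambda_q$ as in Lemma~\ref{lem:fixed}, with $h=q$ and $t=1$\;
If $q>1$, couple $L_1\sim\lambda_1,\dots,L_q\sim\lambda_q$ to be pairwise disjoint (Lemma~\ref{lem:couple})\;
\Return{the distribution of $L_1\cup\dots\cup L_q$}
\end{algorithm}

\begin{lemma}\label{lem:close}
Let $D=D_q(P,z,3)$. Then $d(i,i')<c_q(i,P)$ for all $i,i'\in D$. Moreover, $|P\cap D|\le q-1$.
\end{lemma}
\begin{proof}
By the definition of $D$ and by \eqref{eq:lip},
\[
3\,d(i,i')\le 3\,d(i,z)+3\,d(i',z)<c_q(i,P)+c_q(i',P)\le 2\,c_q(i,P)+d(i,i'),
\]
which gives the first claim. If $P$ had $q$ members in $D$, all of them would be at distance less than $c_q(i,P)$ from any $i\in D$. This contradicts the definition of $c_q(i,P)$.
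\end{proof}

\paragraph{Constructing the layers.}
Fix positive integers $k_1,\dots,k_h$ with sum $k$. A \emph{profile} is a tuple $\lambda=(\lambda_1,\dots,\lambda_h)$ in which $\lambda_j$ is a distribution over the subsets of $[n]$ of size $k_j$. It is \emph{fair} if
\begin{equation}\label{eq:fair}
\sum_{j=1}^h\Pr\nolimits_{L\sim\lambda_j}[i\in L]=\frac kn\qquad\text{for all }i\in[n].
\end{equation}
Let $\calL(\lambda)$ be the union of the supports of $\lambda_1,\dots,\lambda_h$. We call its elements \emph{layers}. For $i\in A\subseteq[n]$, write $e(i,A)=\max_{i'\in A}d(i,i')$. We use the following theorem.

\begin{theorem}[\citealp{Kak41}]\label{thm:kakutani}
Let $F$ be a nonempty compact convex subset of a Euclidean space. Let $\Gamma$ assign a nonempty convex set $\Gamma(\lambda)\subseteq F$ to each $\lambda\in F$, and suppose that the graph of $\Gamma$ is closed. Then $\lambda\in\Gamma(\lambda)$ for some $\lambda\in F$.
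\end{theorem}

The next lemma is the main step. For $t=1$, it says that if two individuals ever share a layer, then one of them is at least as close to \emph{every} layer as she is to the other. Larger values of $t$ are needed only in Section~\ref{sec:small}.

\begin{lemma}\label{lem:fixed}
Suppose that any two of $k_1,\dots,k_h$ differ by at most $1$, and let $1\le t\le\min_j k_j$. There is a fair profile $\lambda$ with the following property. For every $L\in\calL(\lambda)$ and every $A\subseteq L$ with $|A|=t+1$, there is an $i\in A$ such that
\[
c_t(i,L')\le e(i,A)\qquad\text{for all }L'\in\calL(\lambda)\text{ with }i\notin L'.
\]
\end{lemma}
\begin{proof}
The set $F$ of fair profiles is a polytope. It is nonempty, since it contains the profile of uniform distributions. For $\lambda\in F$, a set $A$ of size $t+1$ and $i\in A$, let
\[
a_\lambda(i,A)=\sum_{j=1}^h\Pr\nolimits_{L'\sim\lambda_j}\bigl[\,i\notin L'\text{ and }c_t(i,L')>e(i,A)\,\bigr].
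\]
Define the \emph{penalty} of an arbitrary set $L\subseteq[n]$ by
\[
\Phi_\lambda(L)=\sum_{\substack{A\subseteq L\\ |A|=t+1}}\ \prod_{i\in A}a_\lambda(i,A).
\]
All terms are nonnegative, so $\Phi_\lambda$ is monotone under inclusion. It suffices to find $\lambda\in F$ such that $\Phi_\lambda(L)=0$ for all $L\in\calL(\lambda)$. Indeed, every product in $\Phi_\lambda(L)$ then has a zero factor, which is the required property.

\medskip\noindent\emph{Step 1: a fixed point.}
Let $\Gamma(\lambda)$ be the set of profiles $\nu\in F$ that minimize
\[
G(\lambda,\nu)=\sum_{j=1}^h\E_{L\sim\nu_j}[\Phi_\lambda(L)].
\]
Since $G$ is linear in $\nu$, the set $\Gamma(\lambda)$ is nonempty and convex. Since $G$ is a polynomial in $(\lambda,\nu)$, it is continuous, and so the graph of $\Gamma$ is closed. By Theorem~\ref{thm:kakutani}, there is a $\lambda\in\Gamma(\lambda)$. Fix it, and write $\Phi=\Phi_\lambda$.

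\medskip\noindent\emph{Step 2: prices.}
The profile $\lambda$ is an optimal solution of the linear program that minimizes $G(\lambda,\nu)$ over $\nu\in F$. Take an optimal dual solution, with a variable $w_i\in\mathbb R$ for each constraint in \eqref{eq:fair} and a variable $\theta_j\in\mathbb R$ for the constraint that $\nu_j$ has total mass $1$. Write $w(L)=\sum_{i\in L}w_i$. Dual feasibility and complementary slackness give, for every $j\in[h]$,
\begin{equation}\label{eq:dual}
w(L)+\theta_j\le\Phi(L)\quad\text{whenever }|L|=k_j,\quad\text{with equality if }\lambda_j(L)>0.
\end{equation}

\medskip\noindent\emph{Step 3: the individual with the highest price.}
Choose $x\in[n]$ with the largest price $w_x$. Since $k/n<1$, some layer omits $x$. Among the layers that omit $x$, let $R$ maximize $c_t(x,R)$, and let $j$ be such that $\lambda_j(R)>0$. We claim that
\begin{equation}\label{eq:free}
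\Phi(R'\cup\{x\})=\Phi(R')\qquad\text{for every }R'\subseteq R.
\end{equation}
To see this, let $A\subseteq R\cup\{x\}$ contain $x$ and have size $t+1$. The set $A\setminus\{x\}$ consists of $t$ members of $R$ within distance $e(x,A)$ of $x$, so $c_t(x,R)\le e(x,A)$. By the choice of $R$, the same inequality holds for every layer that omits $x$. Thus $a_\lambda(x,A)=0$, which proves \eqref{eq:free}.

Now take any $y\in R$, and apply \eqref{eq:dual} to $(R\setminus\{y\})\cup\{x\}$ and to $R$. Together with \eqref{eq:free}, this gives
\[
w(R)-w_y+w_x+\theta_j\ \le\ \Phi(R\setminus\{y\})\ \le\ \Phi(R)\ =\ w(R)+\theta_j .
\]
Since $w_x\ge w_y$, both inequalities are equalities. Hence $w_y=w_x$ and $\Phi(R\setminus\{y\})=\Phi(R)$ for every $y\in R$. The second identity says that no positive term of $\Phi(R)$ involves $y$. As $y$ was arbitrary, $\Phi(R)=0$. By \eqref{eq:free}, also $\Phi(R\cup\{x\})=0$.

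\medskip\noindent\emph{Step 4: all penalties vanish.}
The set $R\cup\{x\}$ has penalty zero, and each of its $k_j+1$ members has price $w_x$. For every $\ell\in[h]$, we have $k_\ell\le k_j+1$, so we can apply \eqref{eq:dual} to a subset of $R\cup\{x\}$ of size $k_\ell$. This yields $k_\ell w_x+\theta_\ell\le0$. Therefore, every $L$ with $\lambda_\ell(L)>0$ satisfies
\[
\Phi(L)=w(L)+\theta_\ell\le k_\ell w_x+\theta_\ell\le0 .\qedhere
\]
\end{proof}

\paragraph{Sampling disjoint layers.}
To turn a profile into a distribution over panels, we use the weighted form of Hall's theorem \citep{Gale57}. Let $\pi$ and $\pi'$ be distributions on the two sides of a finite bipartite graph. There is a distribution on the edges with marginals $\pi$ and $\pi'$ if and only if $\pi(\calA)\le\pi'(N(\calA))$ for every subset $\calA$ of the first side, where $N(\calA)$ is its set of neighbors.

\begin{lemma}\label{lem:couple}
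If $n\ge k^2$ and $\lambda$ is a fair profile, then there are jointly distributed sets $L_1\sim\lambda_1,\dots,L_h\sim\lambda_h$ that are pairwise disjoint with probability $1$.
\end{lemma}
\begin{proof}
We add one set at a time. Let $j\ge2$, suppose that $(L_1,\dots,L_{j-1})$ has been constructed, and let $\pi$ be its distribution. The union $U$ of these sets has size $u=k_1+\dots+k_{j-1}$. By \eqref{eq:fair}, each individual lies in $U$ with probability at most $k/n$, and in $L\sim\lambda_j$ with probability at most $k/n$.

Join a tuple in the support of $\pi$ to a set $L$ in the support of $\lambda_j$ if $L$ is disjoint from the union of the tuple. Let $\calA$ be a family of tuples, and let $\calB$ consist of the sets in the support of $\lambda_j$ that are not in $N(\calA)$. Hall's condition reads $\pi(\calA)+\lambda_j(\calB)\le1$, which is clear if either family is empty. Otherwise, fix a tuple in $\calA$, with union $U_0$, and a set $L_0\in\calB$. The union of every tuple in $\calA$ meets $L_0$, and every set in $\calB$ meets $U_0$. By the union bound,
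\[
\pi(\calA)+\lambda_j(\calB)\le k_j\cdot\frac kn+u\cdot\frac kn\le\frac{k^2}{n}\le1 .\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $q\in[k]$, and suppose that $q=1$ or $n\ge k^2$. Then $\ls_{k,q}$ is fair and in the ex post $3$-$q$-core.
\end{theorem}
\begin{proof}
The $q$ layers are disjoint, so their union has size $k$, and by \eqref{eq:fair} it contains each individual with probability $k/n$.

Let $P=P_1\cup\dots\cup P_q$ be a panel in the support, where $P_j$ is its $j$-th layer. Fix $z\in[n]$, and let $D=D_q(P,z,3)$. By Lemma~\ref{lem:center}, it suffices to show that $|D|<q\cdot n/k$.

We claim that every layer $L\in\calL(\lambda)$ contains at most one member of $D$. Suppose that $L$ contains two, $i$ and $i'$. By Lemma~\ref{lem:fixed}, one of them, say $i$, satisfies $c_1(i,L')\le d(i,i')$ for all layers $L'$ that omit her. This inequality is trivial for the layers that contain her. So each of the disjoint sets $P_1,\dots,P_q$ has a member within distance $d(i,i')$ of $i$. Hence $c_q(i,P)\le d(i,i')$, contradicting Lemma~\ref{lem:close}.

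By \eqref{eq:fair} and the claim,
\[
|D|\cdot\frac kn=\sum_{j=1}^q\E_{L\sim\lambda_j}\bigl[\,|L\cap D|\,\bigr]\le q .
\]
Finally, $|P\cap D|\le q-1$ by Lemma~\ref{lem:close}, so some $P_j$ is disjoint from $D$. Since $\lambda_j(P_j)>0$, the $j$-th expectation is less than $1$, and the inequality is strict.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:main} show that the optimal factor is exactly $3$ for every $q<k$ on populations with $n\ge k^2$, and on all populations when $q=1<k$.

A distribution with this guarantee can be computed without finding a fixed point. List all panels $P$ of size $k$ that satisfy $|D_q(P,z,3)|<q\cdot n/k$ for every $z$, and solve a linear program for a fair distribution on the list. The proof above shows that this program is feasible. The running time is polynomial in $n^k$ and the input size, and hence polynomial for constant $k$.

\subsection{Ex Post Core in Small Populations}\label{sec:small}

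When $q\ge2$ and $n<k^2$, Lemma~\ref{lem:couple} does not apply. We can avoid it by using a single layer, at the price of raising the number of individuals needed for each seat from $n/k$ to $n/k+1$.

\begin{theorem}\label{thm:small}
For every instance and every $q\in[k]$, there is a fair distribution such that every panel $P$ in its support satisfies $V_q(P,P',3)<|P'|\cdot(n/k+1)$ for all $P'$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:fixed} with $h=1$ and $t=q$. The result is a fair distribution over panels of size $k$. Fix $P$ in its support and $z\in[n]$, and let $D=D_q(P,z,3)$.

Suppose that some panel in the support contains a set $A\subseteq D\setminus P$ of size $q+1$. Since $P$ omits all members of $A$, Lemma~\ref{lem:fixed} gives an $i\in A$ with $c_q(i,P)\le e(i,A)$. This contradicts Lemma~\ref{lem:close}. So every panel in the support has at most $q$ members in $D\setminus P$, and taking expectations gives $|D\setminus P|\le q\cdot n/k$. Also, $|D\cap P|\le q-1$ by Lemma~\ref{lem:close}. Thus $|D|<q\cdot(n/k+1)$, and Lemma~\ref{lem:center} completes the proof.
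\end{proof}

\subsection{Ex Post Core for All Values of \texorpdfstring{$q$}{q}}

The distributions above depend on $q$. We now return to $\fgc_k$ \citep{EM24}, which does not, and improve its guarantee from $6$ to $4$.

The algorithm gives each individual a mass of $k/n$ and raises a radius $\delta$ from zero. Whenever some ball $B(i,\delta)$ with $i\in[n]$ contains unassigned mass at least $1$, it opens that ball and assigns to it exactly one unit of this mass. Opened balls do not grow. After $k$ balls have been opened, a Birkhoff--von Neumann decomposition of the assignment gives a fair distribution in polynomial time. Every panel in its support consists of $k$ distinct individuals, one for each opened ball, and each of them lies in her ball.

\begin{theorem}\label{thm:fgc}
$\fgc_k$ is in the ex post $4$-$q$-core for all $q\in[k]$ simultaneously.
\end{theorem}
\begin{proof}
Let $P$ be a panel in the support. By Lemma~\ref{lem:center}, it suffices to rule out that $D=D_q(P,z,4)$ has at least $q\cdot n/k$ members for some $q$ and $z$. Suppose that it does. Let $f$ be a member of $D$ farthest from $z$, and let $r=d(f,z)$. Then $B(z,r)\supseteq D$ has total mass at least $q$.

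Once the algorithm has processed radius $r$, the unassigned mass in $B(z,r)$ is less than $1$. So more than $q-1$ units of the mass of $B(z,r)$ are assigned to balls of radius at most $r$. Each ball receives one unit in total, so at least $q$ opened balls of radius at most $r$ meet $B(z,r)$. Take such a ball, an individual $i$ in the intersection, and the representative $p\in P$ of the ball. Then
\[
d(f,p)\le d(f,z)+d(z,i)+d(i,p)\le r+r+2r .
\]
Different balls have different representatives, so $c_q(f,P)\le4\,d(f,z)$. This contradicts $f\in D$.
\end{proof}

\section{Uniform Selection and Ex Ante Core}\label{sec:exante}

Uniform selection draws each panel of size $k$ with the same probability. \citet{EM24} prove that it is in the ex ante $4$-$q$-core. They also prove that, for $q<k$ and $n\ge 2k^2/(k-q)$, there is an instance on which no fair algorithm is in the ex ante $\alpha$-$q$-core for any $\alpha<2$. Their upper bound orders individuals by distance within the parts of a partition. Ordering them around each single center instead closes the gap.

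\begin{theorem}\label{thm:exante}
Uniform selection is in the ex ante $2$-$q$-core for every $q\in[k]$.
\end{theorem}
\begin{proof}
Fix $z\in[n]$, and order the population by nondecreasing distance from $z$, with a fixed tie-breaking rule. Let $T$ be the position of the $q$-th member of the random panel $P$ in this order. If $i$ has position at least $T$, then $q$ members of $P$ lie within distance $d(i,z)$ of $z$, and so $c_q(i,P)\le2\,d(i,z)$. Hence $|D_q(P,z,2)|\le T-1$.

The members of $P$ split the other $n-k$ individuals into $k+1$ possibly empty intervals. Every sequence of interval lengths is equally likely, so each interval has expected length $(n-k)/(k+1)$. Therefore,
\[
\E[T]=q+q\cdot\frac{n-k}{k+1}=q\cdot\frac{n+1}{k+1}\le q\cdot\frac nk .
\]
It follows that $\E[|D_q(P,z,2)|]<q\cdot n/k$ for every $z$. Taking expectations in Lemma~\ref{lem:center} gives $\E[V_q(P,P',2)]<|P'|\cdot n/k$ for every $P'$.
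\end{proof}

\section{Discussion}

For a given $q<k$ and a population with $n\ge k^2$, the best factors that a fair lottery can guarantee are now known: $3$ ex post and $2$ ex ante. For $q=1$, comparing with \citet{CDO26b} shows that equal selection probabilities raise the optimal core approximation from $2$ to $3$.

The main open question is whether a single fair lottery can achieve the factor $3$ for all $q$ at once. Our argument does not give this. Step~3 of Lemma~\ref{lem:fixed} needs one set in the support that is worst for the individual with the highest price, and different values of $q$ may have different worst sets.

Two further questions remain. The first is whether the factor $3$ can be achieved in time polynomial in both $n$ and $k$. For given $q$, the best efficient guarantee that we know of is still that of \citet{KP24}. The second is whether, for $q\ge2$ and $n<k^2$, the extra individual per seat in Theorem~\ref{thm:small} can be removed.

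\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2017)]{ABCEFW17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Caragiannis et~al.(2022)]{CSV22}
I.~Caragiannis, N.~Shah, and A.~A. Voudouris.
The metric distortion of multiwinner voting.
\emph{Artificial Intelligence}, 313, 2022.

\bibitem[Chen et~al.(2019)]{CFLM19}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{ICML}, 2019.

\bibitem[Cheng et~al.(2020)]{CJMW20}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
\emph{ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem[Cookson et~al.(2026a)]{CDO26a}
B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering.
arXiv:2606.07285, 2026.

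\bibitem[Cookson et~al.(2026b)]{CDO26b}
B.~Cookson, E.~Deltl, and Y.~Oh.
Optimally selecting representative agents from a metric space.
arXiv:2608.29097, 2026.

\bibitem[Ebadian and Micha(2024)]{EM24}
S.~Ebadian and E.~Micha.
Boosting sortition via proportional representation.
arXiv:2406.00913, 2024.

\bibitem[Ebadian et~al.(2022)]{EKMPS22}
S.~Ebadian, G.~Kehne, E.~Micha, A.~D. Procaccia, and N.~Shah.
Is sortition both representative and fair?
In \emph{NeurIPS}, 2022.

\bibitem[Flanigan et~al.(2021)]{FGGHP21}
B.~Flanigan, P.~G\"olz, A.~Gupta, B.~Hennig, and A.~D. Procaccia.
Fair algorithms for selecting citizens' assemblies.
\emph{Nature}, 596:548--552, 2021.

\bibitem[Gale(1957)]{Gale57}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific Journal of Mathematics}, 7(2):1073--1082, 1957.

\bibitem[Kakutani(1941)]{Kak41}
S.~Kakutani.
A generalization of Brouwer's fixed point theorem.
\emph{Duke Mathematical Journal}, 8(3):457--459, 1941.

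\bibitem[Kalayci and Micha(2026)]{KM26}
Y.~H. Kalayci and E.~Micha.
Temporal panel selection in ongoing citizens' assemblies.
arXiv:2602.16194, 2026.

\bibitem[Kellerhals and Peters(2024)]{KP24}
L.~Kellerhals and J.~Peters.
Proportional fairness in clustering: A social choice perspective.
In \emph{NeurIPS}, 2024. arXiv:2310.18162.

\bibitem[Kellerhals and Peters(2025)]{KP25}
L.~Kellerhals and J.~Peters.
Proportional clustering, the $\beta$-plurality problem, and metric distortion.
arXiv:2502.10068, 2025.

\bibitem[Micha and Shah(2020)]{MS20}
E.~Micha and N.~Shah.
Proportionally fair clustering revisited.
In \emph{ICALP}, 2020.

\end{thebibliography}

\appendix

\section{The Optimal Factor for the Ex Post \texorpdfstring{$k$}{k}-Core}\label{app:k}

\citet{EM24} show that every panel of size $k$ is in the $2$-$k$-core, and that uniform selection does no better. Their star instance shows that no other fair algorithm does better either.

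\begin{proposition}
For $k\ge2$ and $n>k^2$, there is an instance in which every fair distribution draws with positive probability a panel that is not in the $\alpha$-$k$-core for any $\alpha<2$.
\end{proposition}
\begin{proof}
Place a set $P'$ of $k$ individuals at the center of a star with edges of length $1$, and place each other individual on her own leaf. A fair distribution selects a member of $P'$ with probability at most $k^2/n<1$, so its support contains a panel $P$ made up of leaves only. Since $k\ge2$, an individual on a leaf has $k$-cost $2$ under $P$ and $1$ under $P'$. An individual at the center has $k$-cost $1$ under $P$ and $0$ under $P'$. Hence $V_k(P,P',\alpha)=n=|P'|\cdot n/k$ for every $\alpha<2$.
\end{proof}

\end{document}
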